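# Jet quenching bounds the interplay of energy loss and non-Gaussian broadening in di-jet decorrelations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the azimuthal decorrelation of di-jets in the framework that combines $k_T$-factorisation with the Blaizot–Dominguez–Iancu–Mehtar-Tani (BDIM) equation. For quarks and gluons in a time-dependent, fluctuating medium, we prove that elastic scattering factorises from the rest of the cascade as a Molière distribution at the measured jet momenta. The error has an optimal bound fixed by the di-jet suppression factor and the proton–proton spectrum alone. Energy loss can only narrow the elastic deflection at given final momenta, and it cannot generate a power-law tail. For a static gluon medium we bound the relative error in every azimuthal harmonic, and we solve the inclusive problem by a convergent series with the full branching and collision kernels. The excess over Gaussian broadening found earlier in simulations is traced to the collision kernel.

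## 1 Introduction

Jets that cross a quark–gluon plasma lose energy and change direction. The second effect decorrelates the azimuthal angles of a jet pair, which makes di-jets a probe of scattering in the plasma [1]. Screened Coulomb scattering gives the deflection a non-Gaussian tail [2, 3], and radiative corrections to broadening remain under study [4].

Van Hameren, Kutak, Płaczek, Rohrmoser and Tywoniuk [5] combined $k_T$-factorisation with the BDIM equation [6, 7]. In a Monte Carlo study of gluons in a static medium, they found a decorrelation clearly wider than that of a Gaussian model. They attributed the non-Gaussian behaviour to the interplay of radiation and scattering, and suggested that it is universal.

Later work added recoil during branching [8], quarks [9], expanding media [10] and photon–jet final states [11], in each case numerically. Ref. [8] also observed that a diffusion approximation needs a very large $\hat q$ to imitate the BDIM solution. The closest analytic work is that of Blaizot, Fister and Mehtar-Tani [12]. They wrote the equation in angular variables and found that energy loss and broadening factorise when the parton keeps almost all of its energy. To our knowledge, no bound on the error of this factorisation is known for a quenched di-jet sample.

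In this paper we derive such bounds, to all orders in branching and scattering. They establish the universality suggested in Ref. [5] and identify the universal distribution. They also show that the interplay with energy loss reduces the deflection.

Section 2 defines the framework. Section 3 contains the results and their application to the parameters of Ref. [5], and Section 4 concludes. Two appendices supply the remaining estimates.

## 2 Theoretical framework

### 2.1 Hard process

The hard process produces two partons with transverse momenta $q_1,q_2$ and acoplanarity $\psi_0=\Delta\Phi_0-\pi$. A label $h$ collects their flavours, their rapidities and any other variables on which the medium along their paths depends. We use only the positivity of the cross section $d\sigma_{pp}$, so it may be computed in $k_T$-factorisation with any parton densities. As in Ref. [5], it also serves as the input for nuclear collisions.

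Let $\Sigma_h(c_1,c_2)$ be the cross section at fixed $h$ for $q_1\ge c_1$ and $q_2\ge c_2$, and let $c$ be the jet threshold. We describe the steepness of the spectrum by a convex, strictly increasing function $I$, with $I(0)=0$, such that

$$
\max\{\Sigma_h(ce^u,c),\ \Sigma_h(c,ce^u)\}\le e^{-I(u)}\,\Sigma_h(c,c)\qquad\text{for all } h \text{ and } u\ge0 .\tag{1}
$$

For balanced pairs with spectrum $q^{-n}$, one may take $I(u)=(n-1)u$.

### 2.2 In-medium evolution

We denote by $\omega$ the momentum of a parton transverse to the beam. The evolution up to the exit time $L$ consists of two processes.

1. **Branching.** A parton of flavour $f$ splits at the rate $\kappa(t,\omega)K_{f\to f'f''}(z)\,dz$, where $\kappa$ is non-increasing in $\omega$. This includes the quark and gluon rates proportional to $\sqrt{\hat q(t)/\omega}$. As in Monte Carlo solutions, we impose $\epsilon\le z\le1-\epsilon$. None of our bounds depends on $\epsilon$. The daughters may receive a transverse recoil drawn from any probability distribution, as implemented in Ref. [8].

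2. **Scattering.** A parton receives kicks $\boldsymbol l$ at the rate $w_f(t,\boldsymbol l)\,d^2l/(2\pi)^2$. Each kick shifts its azimuth by $l_\phi/\omega$.

We keep the small-angle approximation of the BDIM equation throughout, so kicks change neither $\omega$ nor the rapidity acceptance. The medium may fluctuate, with a distribution that depends on the hard event only through $h$. For a given hard event and medium, the two cascades are independent.

Following Ref. [5], we identify each jet with its leading parton, whose final momentum is $p_i$. A pair is accepted if $p_1,p_2\ge c$, and $\langle\cdot\rangle$ denotes the average over accepted pairs. The di-jet suppression factor $R$ is the accepted cross section per binary collision divided by its proton–proton value.

Let $\omega_i(t)$ and $f_i(t)$ be the momentum and flavour of the ancestor of jet $i$ at time $t$. We define

$$
\xi_i=\ln(q_i/p_i),\qquad \xi=\max(\xi_1,\xi_2).
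$$

The final acoplanarity is $\psi=\psi_0+\vartheta_{\rm rec}+\vartheta$ modulo $2\pi$. Here $\vartheta_{\rm rec}$ comes from branching recoils and $\vartheta$ from elastic kicks.

### 2.3 Medium model

We allow any collision kernel that is a positive mixture of Gaussians, together with a diffusion term. Its Fourier exponent is

$$
v_f(t,b)=\tfrac14\hat q_{{\rm d},f}(t)\,b^2+\int_0^\infty\rho_f(t,d\zeta)\,\big(1-e^{-\zeta b^2/2}\big),\qquad \rho_f\ge0 .\tag{2}
$$

Thus $v$ increases with $b$, while $v/b^2$ does not.

The kernel of Ref. [5] is

$$
\frac{w(\boldsymbol l)}{(2\pi)^2}=\frac{\hat q_0}{\pi\,\boldsymbol l^2(\boldsymbol l^2+m_D^2)},\qquad \hat q_0=4\pi\alpha_s^2N_c\,n_s ,\tag{3}
$$

where $n_s$ is the density of scatterers. The identity

$$
\frac1{\boldsymbol l^2(\boldsymbol l^2+m_D^2)}=\frac1{m_D^{2}}\int_0^\infty d\alpha\,e^{-\alpha\boldsymbol l^2}\big(1-e^{-\alpha m_D^2}\big)
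$$

puts it in the form (2), with

$$
\rho(d\zeta)=\frac{\hat q_0}{m_D^2}\big(1-e^{-m_D^2/2\zeta}\big)\frac{d\zeta}{\zeta},\qquad
v(b)=\frac{2\hat q_0}{m_D^2}\Big[K_0(m_Db)+\gamma_E+\ln\frac{m_Db}2\Big].\tag{4}
$$

The Yukawa kernel is also such a mixture, a fact used for the radiation spectrum in Ref. [13].

By a *history* we mean the hard event, the medium, both branching trees and the recoils. Given a history, the kicks are Poissonian, and the average of $e^{im\vartheta}$ is $e^{-\chi}$. We compare it with the Molière [14] factor $e^{-\chi_{\rm M}}$ of a deflection $\vartheta_{\rm M}$ in which every kick acts at the final momentum:

$$
\chi=\sum_{i=1}^2\int_0^L dt\;v_{f_i(t)}\Big(t,\frac m{\omega_i(t)}\Big),\qquad
\chi_{\rm M}=\sum_{i=1}^2\int_0^L dt\;v_{f_i(t)}\Big(t,\frac m{p_i}\Big).\tag{5}
$$

Let $P$ be the normalised distribution of $(p_1,p_2,\psi)$ for accepted pairs. Let $P_{\rm M}$ and $P_0$ be obtained by replacing $\vartheta$ with $\vartheta_{\rm M}$ and with zero, respectively. For gluons in a given medium, $P_{\rm M}$ is simply $P_0$ convolved with two Molière distributions. With quarks, the colour factor follows the flavour of the ancestor.

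The *static gluon medium* of Ref. [5] is the special case with no recoil, a constant kernel (3), and

$$
K_{g\to gg}=\tfrac12\mathcal K(z),\qquad \mathcal K(z)=\frac{(1-z+z^2)^{5/2}}{[z(1-z)]^{3/2}},\qquad \kappa(\omega)=\bar\alpha\sqrt{\frac{\hat q}{\omega\cosh y}},\tag{6}
$$

where $\bar\alpha=\alpha_sN_c/\pi$.

## 3 Analytic results

### 3.1 Jet quenching and energy loss

We first bound the energy lost by the jets that survive the cuts.

**Result 1.** *In the framework of Section 2,*

$$
\big\langle e^{I(\xi)}\big\rangle\le\frac1R,\qquad\text{and hence}\qquad \langle\xi\rangle\le\xi_*\equiv I^{-1}\Big(\ln\frac1R\Big).\tag{7}
$$

*Proof.* Fix $h$ and the medium. We construct the cascades for all initial momenta $q$ from the same random numbers, using the time change familiar from fragmentation theory [15].

Assign to each node of a binary tree its splitting variables and an exponential random number with rate $\sum\int K\,dz$. This fixes the flavour and momentum fraction $x$ of every node, independently of $q$. A node splits when $\int\kappa(t,xq)\,dt$, counted from its birth, reaches its random number.

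Since $\kappa$ is non-increasing in $\omega$, induction along the tree shows that all splitting times are non-decreasing in $q$. If a node is present at time $L$ for some $q$, then for any larger $q$ either it or one of its ancestors is present. The leading fraction $X_i(q)$ is therefore non-decreasing in $q$.

Now fix the random numbers. Let $ce^{u_i}$ be the infimum of the momenta $q$ with $qX_i(q)\ge c$. For any two such momenta $q'\le q$, we have $X_i(q)\ge X_i(q')\ge c/q'$. Letting $q'$ approach the infimum gives $\xi_i\le u_i$ for every accepted jet. By Eq. (1),

$$
\int d\sigma_{pp,h}\,\mathbb 1_{\rm acc}\,e^{I(\xi)}\le e^{I(\max(u_1,u_2))}\,\Sigma_h(ce^{u_1},ce^{u_2})\le\Sigma_h(c,c).
$$

Averaging over the random numbers and the medium, and summing over $h$, gives the first inequality. The second follows from Jensen's inequality. ∎

The last step is the one used with Jarzynski's equality [16]. The quantity $\xi_*$ is a di-jet analogue of the quantile shift of Ref. [17], and here it is a strict upper bound.

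The cross-section formula of Ref. [5] counts all parton pairs above threshold. This differs from leading-parton counting only when some $q_i\ge2c$. To cover it, follow in each tree a line that chooses each daughter with probability equal to its momentum share, and weight the pair by $1/(x_1x_2)$. The same proof gives $\langle e^{I(\xi)-\xi_1-\xi_2}\rangle\le1/R$. Results 1 and 2 then hold with $I(u)-2u$ in place of $I(u)$, provided this function is strictly increasing.

### 3.2 Di-jet results

Define

$$
\mathcal T(\eta)=\operatorname{erf}\frac{e^\eta r_0}{\sqrt2}-\operatorname{erf}\frac{r_0}{\sqrt2},\qquad r_0^2=\frac{2\eta}{e^{2\eta}-1}.\tag{8}
$$

**Result 2.** *In the framework of Section 2 the following statements hold.*

*(a) The two deflections can be realised on the same events so that $\vartheta=e^{-\eta}\vartheta_{\rm M}$, with $\eta\ge0$ and $\langle\eta\rangle\le\xi_*$.*

*(b) For every region $A$ in $(p_1,p_2,\psi)$,*

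$$
\boxed{\;|P(A)-P_{\rm M}(A)|\le\mathcal T(\xi_*)\le\sqrt{\frac2{\pi e}}\;\xi_*<0.484\,\xi_*\;}\tag{9}
$$

*For $I(u)=\nu u$, no bound smaller than $\mathcal T(\xi_*)$ holds throughout this class of cascades.*

*(c) For the kernel (3), with $L$, $\hat q_0(t)$ and $1/m_D(t)$ bounded,*

$$
\lim_{\theta\to\infty}\theta^2\,{\rm Prob}(|\vartheta|>\theta)=\frac12\Big\langle\sum_i\int_0^L dt\,\frac{\hat q_{0,f_i(t)}(t)}{\omega_i(t)^2}\Big\rangle .\tag{10}
$$

*For a purely diffusive kernel with $\int\hat q_{\rm d}\,dt\le Q^2$ along each path, ${\rm Prob}(|\vartheta|>\theta)\le e^{-c^2\theta^2/2Q^2}$, however strong the radiation.*

In (c), $\vartheta$ is taken before reduction modulo $2\pi$. The limit describes angles much larger than the typical deflection.

*Proof of (a).* Fix an accepted history. By Eq. (2), the kicks along each line can be generated in two steps. First draw times and variances $(t_j,\zeta_j)$ from a Poisson process of intensity $\rho\,dt$. Then draw Gaussian kicks with these variances.

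After the first step, $\vartheta$ is a centred Gaussian with variance

$$
V=\sum_{i=1}^2\Big[\sum_{j\in i}\frac{\zeta_j}{\omega_i(t_j)^2}+\frac12\int_0^L\frac{\hat q_{\rm d}\,dt}{\omega_i(t)^2}\Big].
$$

The variance $V_{\rm M}$ of $\vartheta_{\rm M}$ has $p_i$ in place of $\omega_i(t)$. Since $p_i\le\omega_i(t)\le q_i$, we have $V=e^{-2\eta}V_{\rm M}$ with $0\le\eta\le\xi$. Take $\vartheta=\sqrt V Z$ and $\vartheta_{\rm M}=\sqrt{V_{\rm M}}\,Z$ with the same standard normal variable $Z$. Result 1 then gives (a).

*Proof of (b).* Centred Gaussian densities with widths $1$ and $e^{-\eta}$ cross at $\pm r_0$, so their total-variation distance is $\mathcal T(\eta)$. On differentiating Eq. (8), the terms containing $dr_0/d\eta$ cancel because of the crossing condition. This leaves

$$
\mathcal T'(\eta)=\sqrt{2/\pi}\;r_0\,e^{-r_0^2/2}.
$$

As $\eta$ grows, $r_0$ falls from $1$ to $0$. Hence $\mathcal T$ is increasing and concave, with $\mathcal T'(0)=\sqrt{2/(\pi e)}$.

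Adding $\psi_0+\vartheta_{\rm rec}$, reducing modulo $2\pi$ and averaging cannot increase the distance. Therefore

$$
|P(A)-P_{\rm M}(A)|\le\langle\mathcal T(\eta)\rangle\le\mathcal T(\langle\eta\rangle)\le\mathcal T(\xi_*).
$$

For optimality, take balanced back-to-back pairs with $\Sigma\propto\max(c_1,c_2)^{-\nu}$, and no recoil. Let the medium cause only weak diffusion during a first interval. During a second interval, let it cause only branchings, at $z=\epsilon$ and at an $\omega$-independent rate, with mean number $\xi_0/\epsilon$ along the hard line.

As $\epsilon\to0$, the law of large numbers gives $\xi_i\to\xi_0$. Then $R\to e^{-\nu\xi_0}$ and $\eta\to\xi_0=\xi_*$. In this example $V_{\rm M}$ is a function of $p_1,p_2$. The region $|\psi|<r_0\sqrt{V_{\rm M}}$ saturates the bound as the diffusion becomes weak.

*Proof of (c).* Equation (4) gives $\rho((\zeta,\infty))\sim\hat q_0/(2\zeta)$. For a fixed history, $V$ is therefore a non-negative infinitely divisible variable whose Lévy measure has the tail $a_0/V$, where

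$$
a_0=\frac12\sum_i\int_0^L dt\,\frac{\hat q_0}{\omega_i^2}.
$$

An infinitely divisible law on $[0,\infty)$ with a regularly varying Lévy tail has an asymptotically equal probability tail [18]. Thus $x\,{\rm Prob}(V>x)\to a_0$.

The stated bounds and $\omega_i\ge c$ imply that $V$ is stochastically dominated by one fixed variable of the same type. So $x\,{\rm Prob}(V>x)$ is bounded uniformly in $x$ and in the history. Set $x=\theta^2/Z^2$ and average over $Z$ and the history. Dominated convergence gives Eq. (10).

In the diffusive case $V\le Q^2/c^2$, which gives the Gaussian bound. ∎

The bound (9) contains no medium parameter. As an illustration, a balanced spectrum with $n=6$ and $R=0.3$ gives $\xi_*=0.24$ and an error below $0.12$. A broad momentum imbalance in the hard process lowers $I$ and weakens the bound.

The correction also has a definite sign in the observed distribution. Suppose there is no recoil, and that at fixed $q_1,q_2,h$ the density of $\psi_0$ is even and non-increasing in $|\psi_0|$. Then, for every $\theta$,

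$$
P_0(|\psi|>\theta)\le P(|\psi|>\theta)\le P_{\rm M}(|\psi|>\theta).\tag{11}
$$

Indeed, Gaussian smearing is a heat flow $u(\psi,V)$ on the circle. The derivative $\partial_\psi u$ solves the heat equation on $[0,\pi]$ with zero boundary values, so it stays non-positive. Hence $\partial_V\int_{-\theta}^{\theta}u\,d\psi=\partial_\psi u(\theta,V)\le0$, and Eq. (11) follows from $0\le V\le V_{\rm M}$.

The distribution $P_0$ differs from the proton–proton one because quenching reweights the hard events. This selection effect, discussed for example in Ref. [19], is included exactly in $P_{\rm M}$.

### 3.3 Static gluon medium

In the medium of Ref. [5] we can bound the error relative to the size of the medium effect, without assumptions on the hard spectrum. Let

$$
C_m=\langle\cos m\vartheta\rangle=\langle e^{-\chi}\rangle,\qquad C_m^{\rm M}=\langle e^{-\chi_{\rm M}}\rangle,
$$

and let $\tau_c$ be the largest value of $\kappa(c)L$ in the rapidity window.

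**Result 3.** *For every harmonic $m\ne0$, and separately for every hard event,*

$$
\lambda_c\,(1-C_m^{\rm M})\le1-C_m\le1-C_m^{\rm M},\qquad \lambda_c=\frac{1-e^{-7\tau_c/2}}{7\tau_c/2}.\tag{12}
$$

*Proof.* The upper bound follows from $\chi\le\chi_{\rm M}$.

For the lower bound, note that $\Psi(x)=(1-e^{-x})/x$ is decreasing, so $1-e^{-\chi}\ge\chi\Psi(\chi_{\rm M})$. The weight $\Theta=\Psi(\chi_{\rm M})\mathbb 1_{\rm acc}$ is a non-decreasing function of $p_1$ and of $p_2$.

Let $\mathbb E_t$ be the average at fixed cascade 2 and fixed history of cascade 1 up to time $t$. Let $W$ be the largest momentum in cascade 1 at that time. If $W<c$, then $\Theta=0$. Otherwise $p_1\le\omega_1(t)\le W$, and

$$
\begin{aligned}
\mathbb E_t[v(m/p_1)\Theta]
&\le v(m/W)\;\mathbb E_t\Big[\frac{W^2}{\max(p_1,c)^2}\,\Theta\Big]\\
&\le v(m/W)\;\mathbb E_t\Big[\frac{W^2}{\max(p_1,c)^2}\Big]\,\mathbb E_t[\Theta]\\
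&\le e^{\frac72\tau_c(1-t/L)}\;\mathbb E_t[v(m/\omega_1(t))\,\Theta].
\end{aligned}
$$

The first line uses that $v/b^2$ is non-increasing. The second holds because a non-increasing and a non-decreasing function of $p_1$ have non-positive covariance. The third uses $v(m/W)\le v(m/\omega_1(t))$ and the moment bound (A.1) of Appendix A.

Divide by the exponential, average, integrate over $t$ and add the same inequality for jet 2. This gives

$$
\mathbb E[\chi\Theta]\ge\lambda_c\,\mathbb E[\chi_{\rm M}\Theta]=\lambda_c\,\mathbb E[(1-e^{-\chi_{\rm M}})\mathbb 1_{\rm acc}],
$$

which completes the proof. ∎

Equation (12) may be integrated over hard events with any non-negative weight. If the $m$-th proton–proton harmonic is non-negative at fixed $q_1,q_2,h$, then scattering reduces the observed harmonic by between $\lambda_c$ and $1$ times the factorised prediction.

For inclusive counting we can also solve the evolution explicitly. The $m$-th azimuthal harmonic $N_m(\omega,t)$ of the gluon spectrum obeys the angular BDIM equation [12],

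$$
\partial_tN_m(\omega)=\int_0^1dz\,\mathcal K(z)\Big[\frac{\kappa(\omega/z)}zN_m\Big(\frac\omega z\Big)-z\kappa(\omega)N_m(\omega)\Big]-v\Big(\frac m\omega\Big)N_m(\omega).
$$

Factor out the turbulent spectrum $\omega^{-3/2}$ of Ref. [20] by setting $g=\omega^{3/2}N_m$. Then

$$
\partial_tg=\mathcal Ag-v(m/\omega)\,g,\qquad \mathcal Ag(\omega)=\kappa(\omega)\int_0^1dz\,z\mathcal K(z)\,[g(\omega/z)-g(\omega)].
$$

Here we may set $\epsilon=0$. The operator $\mathcal A$ generates an increasing Markov process $Y_t$, which traces the observed gluon backwards in time. It stays finite because its rates decrease as it grows.

For $g(\omega,0)=\omega^{-s}$ with ${\rm Re}\,s\ge0$, the Feynman–Kac formula gives $g(p,L)=p^{-s}F_m(s,p)$, where

$$
F_m(s,p)=\mathbb E\Big[(p/Y_L)^s\,e^{-\int_0^Lv(m/Y_t)\,dt}\Big],\qquad Y_0=p .\tag{13}
$$

We shall need the functions

$$
\varphi(s)=\int_0^1dz\,z\mathcal K(z)(1-z^s),\qquad \Delta(s)=\varphi(s+2)-\varphi(s).
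$$

**Result 4.** *(a) For all $L$, $m$ and $p$, the solution is the absolutely convergent series*

$$
F_m(s,p)=\sum_{k=0}^\infty\frac{(-L)^k}{k!}\int\prod_{j=1}^k\mathcal M(s+\beta_1+\dots+\beta_{j-1};\,d\beta_j),\tag{14}
$$

$$
\mathcal M(s;d\beta)=\kappa(p)\varphi(s)\,\delta_{1/2}(d\beta)+\frac{\hat q_0}{2m_D^2}\,\Gamma\Big(-\frac\beta2\Big)^2\Big(\frac{|m|\,m_D}{2p}\Big)^\beta\frac{d\beta}{2\pi i}.
$$

*Here $\delta_{1/2}$ is a unit mass at $\beta=\tfrac12$, and the second term runs upwards along ${\rm Re}\,\beta=1$.*

*(b) For a single-jet spectrum $q^{-n}$, put $a=n-\frac32>0$, $\tau=\kappa(p)L$ and $a_-=a-\tau\varphi(a)/2$, and assume $a_-\ge0$. At fixed final $p$, the tail amplitude is $\lambda$ times its Molière value, where $\lambda=\langle L^{-1}\int_0^L(p/\omega(t))^2dt\rangle$ satisfies*

$$
\frac{1-e^{-\tau\Delta(a_-)}}{\tau\Delta(a_-)}\le\lambda\le\frac4{3\tau\Delta(a)}\Big[1-\Big(1+\frac{\tau\Delta(a)}4\Big)^{-3}\Big].\tag{15}
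$$

*The decorrelation $1-F_m(a,p)/F_0(a,p)$ lies between $\lambda$ and $1$ times $1-e^{-Lv(m/p)}$.*

The proof is in Appendix B. The $m=0$ coefficients in Eq. (14) are products of the kind known for self-similar Markov processes [21].

Part (a) also solves the di-jet problem. Write $(q_1q_2)^{3/2}\,d\sigma_{pp,m}/dq_1dq_2$, where $\sigma_{pp,m}$ is the $m$-th harmonic of the hard cross section, as a Mellin superposition of powers $q_1^{-s_1}q_2^{-s_2}$ with ${\rm Re}\,s_i\ge0$. The medium multiplies each term by $F_m(s_1,p_1)F_m(s_2,p_2)$.

### 3.4 Medium parameters and the Gaussian model

Ref. [5] uses $\hat q=0.29$ GeV²/fm, $n_s=0.08$ GeV³, $m_D=0.61$ GeV, $T=0.25$ GeV and $L=5$ fm. Its cuts are $c=50$ GeV and $1.2<|y|<2.1$. The coupling is not listed. With three flavours, the Debye-mass formula given there yields $\alpha_s=0.316$, which we adopt. Then

$$
\hat q_0=0.30\ {\rm GeV}^3>5.2\,\hat q,\qquad \tau_c<0.2,\qquad \lambda_c>0.71 .
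$$

The Gaussian model of Ref. [5] gives each jet a final kick with $\langle\boldsymbol l^2\rangle=\hat qL$. From $1-\cos x\le x^2/2$, its decorrelation obeys

$$
1-C_m^{\rm G}\le\langle\chi_{\rm G}\rangle,\qquad \chi_{\rm G}=\tfrac14\hat qLm^2\,(p_1^{-2}+p_2^{-2}).
$$

For $m_Db<2$, all terms in the expansion of Eq. (4) are positive, so

$$
v(b)\ge\frac{\hat q_0b^2}4\Big[\ln\frac4{m_D^2b^2}+2-2\gamma_E\Big].
$$

For $1\le m\le10$ and $p_i\ge50$ GeV, the bracket exceeds $6.4$. Thus $\chi_{\rm M}>33\chi_{\rm G}$. In the same range $\chi_{\rm M}<1$, so $\Psi(\chi_{\rm M})>0.63$. Result 3 now gives, for every hard event,

$$
1-C_m\ge14\,(1-C_m^{\rm G}),\qquad 1\le m\le10 .\tag{16}
$$

This accounts for the excess seen in Ref. [5]. A factor above $5.2$ comes from the different normalisations of the two kernels, and a factor above $6.4$ from the Coulomb logarithm. Energy loss acts in the opposite direction, by less than 29%.

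Equation (15) fixes the size of this reduction for single jets. Expanding the numerator of $\mathcal K$ gives

$$
\varphi(s)=2\sqrt\pi\,\frac{\Gamma(s+\frac12)}{\Gamma(s)}+\sum_{k\ge1}(-1)^k\binom{5/2}{k}\Big[B\big(k+\tfrac12,k-\tfrac12\big)-B\big(s+k+\tfrac12,k-\tfrac12\big)\Big].
$$

The first few terms give $\varphi(4.5)=5.51$, $\Delta(4.5)=1.32$ and $\Delta(4)=1.37$. Take $n=6$ and $\tau=0.16$, which corresponds to $p=50$ GeV at the centre of the rapidity window. Then $a_->4$ and, since $\Delta$ is decreasing,

$$
0.89<\lambda<0.91 .
$$

## 4 Conclusions and outlook

We have shown that the elastic contribution to di-jet decorrelation in the BDIM framework has a universal form: the Molière distribution at the measured jet momenta. This holds for quarks and gluons, for time-dependent and fluctuating media, and with recoil during branching. Its error obeys the optimal bound (9), which needs only the di-jet suppression and the proton–proton spectrum.

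The power-law tail is present with Coulomb scattering and absent with diffusion, whatever the amount of energy loss. For the setting of Ref. [5], we have bounded every harmonic from both sides and solved the inclusive evolution. The excess over the Gaussian model there comes from the collision kernel, and energy loss reduces it.

These statements concern the small-angle partonic cascade. They do not include vacuum-like emissions, jet reconstruction, or finite-size corrections that change the $z$-dependence of the rates. Branching recoil is an additional source of broadening, which Result 2 keeps exactly in $P_{\rm M}$. The proof of Result 1 needs only that the leading momentum fraction grows stochastically with the initial momentum. Establishing this property for more complete showers would be the main step in extending the bound to them.

## Appendix A: A moment bound

We show that, for $W\ge c$,

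$$
\mathbb E_t\big[\max(p_1,c)^{-2}\big]\le W^{-2}\,e^{\frac72\tau_c(1-t/L)} .\tag{A.1}
$$

Start from the parton of momentum $W$ and always follow the harder daughter. Its momentum $\omega'$ jumps at the rate $\kappa(\omega')\mathcal K(z)\,dz$ with $z\ge\frac12$, and $p_1\ge\omega'(L)$. It suffices to show that $\max(\omega',c)^{-2}$ has a mean relative growth rate of at most $7\tau_c/(2L)$. This rate vanishes for $\omega'\le c$.

With $r=(1-z)/z\in[0,1]$,

$$
\mathcal K(z)\,|dz|=\frac{(1+r+r^2)^{5/2}}{(1+r)^4}\,\frac{dr}{r^{3/2}}\le\frac{dr}{r^{3/2}}.
$$

To see the inequality, note that the derivative of the prefactor has the sign of $2r^2+7r-3$. Its maximum therefore lies at an endpoint, where its values are $1$ and $3^{5/2}/16<1$.

For $\omega'=(1+x^2)c$, the growth rate is consequently at most $(\tau_c/L)\,J(x)/\sqrt{1+x^2}$, where

$$
J(x)=\int_0^1\frac{dr}{r^{3/2}}\big[(1+\min(r,x^2))^2-1\big].
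$$

For $x\ge1$, we have $J=14/3<\frac72\sqrt2$. For $x\le1$,

$$
J(x)=8x-4x^2+\tfrac83x^3-2x^4 .
$$

This polynomial is concave, so it lies below its tangent at $x=0.85$. Hence

$$
J(x)\le2.75+2.07x\le\tfrac7{10}(4+3x)\le\tfrac72\sqrt{1+x^2}.
$$

Grönwall's inequality gives Eq. (A.1).

## Appendix B: Proof of Result 4

**Part (a).** Shifting the Mellin–Barnes contour for $K_0$ past its first double pole gives

$$
K_0(x)+\gamma_E+\ln\frac x2=\frac14\int_{{\rm Re}\,\beta=1}\frac{d\beta}{2\pi i}\,\Gamma\Big(-\frac\beta2\Big)^2\Big(\frac x2\Big)^\beta .
$$

Also, $\mathcal A\omega^{-s}=-\kappa(\omega)\varphi(s)\,\omega^{-s}$. The operator $\mathcal G=\mathcal A-v(m/\omega)$ therefore satisfies

$$
\mathcal G\,(p/\omega)^s=-\int\mathcal M(s;d\beta)\,(p/\omega)^{s+\beta}.
$$

Iterating and setting $\omega=p$ shows that Eq. (14) is the Taylor series of Eq. (13) in $L$.

For ${\rm Re}\,s\ge0$, the inequality $|1-z^s|\le\min(2,|s|\ln(1/z))$ gives $|\varphi(s)|\le C(1+|s|)^{1/2}$. The factor $|\Gamma(-\beta/2)|^2$ falls like $e^{-\pi|{\rm Im}\,\beta|/2}$, so it is integrable against $e^{|\beta|}$. Apply $u^{k/2}\le k^{k/2}e^u$ with $u=1+|s|+\sum_j|\beta_j|$. This yields

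$$
\sup_{\omega\ge p}\big|\mathcal G^k(p/\omega)^s\big|\le e^{1+|s|}\,C_1^{\,k}\,k^{k/2},
$$

with $C_1$ independent of $k$.

The evolution (13) is a contraction in the supremum norm on $\omega\ge p$. Both the $k$-th term and the Taylor remainder of order $k$ are thus bounded by $e^{1+|s|}(C_1L)^kk^{k/2}/k!$. This bound is summable for every $L$.

**Part (b).** Use units $p=\kappa(p)=1$, so that $L=\tau$. Averages over observed gluons carry the weight $Y_\tau^{-a}/\mathcal R(\tau)$, where $\mathcal R(\tau)=\mathbb E[Y_\tau^{-a}]$.

The statement about the tail follows as in Result 2(c). For the harmonics, put $\Lambda=\tau^{-1}\int_0^\tau Y_u^{-2}du\le1$, so that $\lambda=\langle\Lambda\rangle$. The monotonicity of $v$ and $v/b^2$ gives $\Lambda\chi_{\rm M}\le\chi\le\chi_{\rm M}$ for one jet. Concavity gives $1-e^{-\Lambda\chi_{\rm M}}\ge\Lambda(1-e^{-\chi_{\rm M}})$, and averaging proves the claim.

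It remains to bound $\lambda$. Since $Y\ge1$ and $\mathcal R'(\tau)=-\varphi(a)\,\mathbb E[Y_\tau^{-a-1/2}]$,

$$
0\le-\mathcal R'/\mathcal R\le\varphi(a).
$$

By scaling, the average of $Y_u^{-a}$ for a process started at $Y$ is $U(Y,u)=Y^{-a}\mathcal R(u/\sqrt Y)$. Using $1-\sqrt z\le\frac12\ln(1/z)$, we obtain, for $Y\ge1$ and $u\le\tau$,

$$
z^a\le\frac{U(Y/z,u)}{U(Y,u)}\le z^{a_-}.\tag{B.1}
$$

Define $S(u)=\langle Y_u^{-2}\rangle=\mathbb E[Y_u^{-2}U(Y_u,\tau-u)]/\mathcal R(\tau)$. Because $\partial_uU=\mathcal AU$,

$$
S'(u)=-\Big\langle Y_u^{-5/2}\int_0^1dz\,z\mathcal K(z)(1-z^2)\,\frac{U(Y_u/z,\tau-u)}{U(Y_u,\tau-u)}\Big\rangle .
$$

Insert Eq. (B.1), and use $S^{5/4}\le\langle Y_u^{-5/2}\rangle\le S$. This gives

$$
-\Delta(a_-)\,S\le S'\le-\Delta(a)\,S^{5/4}.
$$

With $S(0)=1$, it follows that $e^{-u\Delta(a_-)}\le S(u)\le(1+u\Delta(a)/4)^{-4}$. Averaging over $0\le u\le\tau$ gives Eq. (15). ∎
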